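\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sh}{sh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Automorphisms of trees of standard tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard Young tableaux of all sizes form a tree under containment. Worley asked for the automorphisms of this tree, and of the trees of shifted tableaux, of tableaux with at most $k$ rows, and of Young--Fibonacci tableaux. We determine all four groups. The shifted tree has no nontrivial automorphism, as he conjectured, while the group of the ordinary tree is strictly larger than he conjectured. Worley also conjectured that a partition is determined, up to conjugation, by the numbers of upward paths of each length that start from it in Young's lattice. We prove that these numbers always leave at most two possibilities, and only one for a self-conjugate partition.
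\end{abstract}

\maketitle

\section{Introduction}

\subsection{Young's lattice and its relatives}
\label{sec:lattices}

We write $x \lessdot y$ when $y$ covers $x$ in a poset, and refer to \cite{EC2} for background on partitions and tableaux. Four kinds of graded lattice appear in this paper.

\textit{Young's lattice} $Y$ consists of all partitions, ordered by containment of diagrams. For $k \geq 1$, its sublattice $Y_k$ consists of the partitions with at most $k$ rows. The \textit{shifted lattice} $SY$ consists of the partitions with distinct parts. The \textit{Young--Fibonacci lattice} $Z$ of Fomin and Stanley \cite{Fomin, Stanley1988} consists of the words in the letters $1$ and $2$, ranked by the sum of the letters. Its covers are defined recursively: the word $1v$ covers only $v$, and the word $2v$ covers exactly the words which cover $v$.

To each lattice we attach an automorphism $\omega$ with $\omega^2=1$. On $Y$ it is conjugation $\lambda \mapsto \lambda'$, and on $Y_k$ and $SY$ it is the identity. On $Z$ it exchanges $u11$ with $u2$ for every word $u$, and fixes the remaining words. This map preserves covers up to rank $2$. In higher ranks it satisfies $\omega(1v)=1\omega(v)$ and $\omega(2v)=2\omega(v)$, so it is an automorphism by induction.

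\subsection{Trees of tableaux}
\label{sec:trees}

Let $P$ be one of these lattices.

\begin{definition}
For $x \in P$, let $T_x$ be the rooted tree whose vertices at depth $m$ are the chains $S=(x=x_0 \lessdot x_1 \lessdot \cdots \lessdot x_m)$. The parent of $S$ is obtained by deleting $x_m$, and the \textit{shape} of $S$ is $\sh(S)=x_m$. The \textit{tree of tableaux} of $P$ is $T(P)=T_{\hat 0}$.
\end{definition}

Thus the vertices of $T(Y)$ are the standard Young tableaux, and the subtree of $T(P)$ rooted at $S$ is isomorphic to $T_{\sh(S)}$. All trees are regarded as unlabeled. The root of $T(P)$ is its only leaf, so every automorphism of $T(P)$ fixes the root and preserves depth.

In his notebook of open problems \cite{Worley}, Worley asks for the automorphisms of $T(SY)$, $T(Y)$, $T(Y_k)$ and $T(Z)$; these are Problems 2, 3, 8 and 9. From computations he conjectures that $T(SY)$ has only the trivial automorphism, and that all automorphisms of $T(Y)$ are compositions of \textit{transposes}. Here the transpose at a tableau $S$ of self-conjugate shape conjugates all the shapes after $S$ in every chain extending $S$, and fixes all other chains. The correct generators turn out to be smaller.

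\begin{definition}
A \textit{fork} at depth $n$ is a pair $(S,\{y,\omega y\})$, where $S$ is a vertex of $T(P)$ at depth $n$ whose shape is fixed by $\omega$, and where $\sh(S) \lessdot y \neq \omega y$. The \textit{flip} at this fork applies $\omega$ to all the shapes after $S$ in each chain that begins with $(S,y)$ or $(S,\omega y)$, and fixes all other chains.
\end{definition}

Flips are automorphisms of $T(P)$ of order two. Distinct flips at the same depth have disjoint supports, so they commute.

\begin{example} \label{ex:staircase}
Let $S$ be a standard Young tableau of shape $(3,2,1)$. There are two forks at $S$, with the pairs
\[
\{(4,2,1),\,(3,2,1,1)\} \qquad \text{and} \qquad \{(3,3,1),\,(3,2,2)\}.
\]
The transpose at $S$ is the product of the two flips. Neither flip alone is a composition of transposes. To see this, call $g \in \Aut T(Y)$ \textit{coherent} if for each vertex $V$ there is an $\epsilon \in \{1,\omega\}$ with $\sh(gW)=\epsilon\,\sh(W)$ for all children $W$ of $V$. Transposes are coherent, and so are products and pointwise limits of coherent automorphisms. The two flips are not coherent at $S$. Hence the conjectured description of $\Aut T(Y)$ fails, even if infinite compositions are allowed. No smaller shape carries two forks.
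\end{example}

\begin{theorem} \label{thm:main}
Let $P$ be one of $Y$, $Y_k$, $SY$ and $Z$.
\begin{itemize}
\item[(a)] If $x,y \in P$ have the same rank, then $T_x \cong T_y$ as rooted trees if and only if $y \in \{x,\omega x\}$.
\item[(b)] Every automorphism of $T(P)$ can be written uniquely as a pointwise convergent product $g_0g_1g_2\cdots$, where $g_n$ is the product of a set of flips at depth $n$. Every such product is an automorphism.
\end{itemize}
In particular, $T(SY)$ and the trees $T(Y_k)$ have no nontrivial automorphisms.
\end{theorem}

Worley proposes that much less than the whole tree $T_x$ is needed to recover $x$. The \textit{census} of $x$ is the sequence $(u_m(x))_{m \geq 0}$, where $u_m(x)$ is the number of vertices of $T_x$ at depth $m$.

\begin{conjecture}[{\cite[Problem 3]{Worley}}] \label{conj:census}
If $\lambda,\mu \in Y$ have the same census, then $\mu \in \{\lambda,\lambda'\}$.
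\end{conjecture}

By Section \ref{sec:characters}, this says that an irreducible character of $S_n$ is determined, up to the sign twist, by the numbers of irreducible constituents of its restrictions to $S_1 \subset S_2 \subset \cdots \subset S_n$, counted with multiplicity.

Let $\chi^\lambda$ be the character indexed by a partition $\lambda$ of $n$, and let $f^\lambda$ be its degree. For a sequence $\rho$ of positive integers with sum $|\rho| \leq n$, the \textit{normalized character} is
\[
\Ch_\rho(\lambda)=\frac{n!}{(n-|\rho|)!}\cdot\frac{\chi^\lambda(\rho,1^{n-|\rho|})}{f^\lambda}.
\]
We put $\Ch_\rho(\lambda)=0$ when $|\rho|>n$.

\begin{theorem} \label{thm:census}
Each census is shared by at most two of the sets $\{\lambda,\lambda'\}$. More precisely, suppose that $\lambda,\mu \in Y$ have the same census and that $\mu \notin \{\lambda,\lambda'\}$. Then $\lambda \neq \lambda'$, and there is a least even $e$ with $\Ch_e(\lambda) \neq 0$. After conjugating $\mu$ if necessary, we have $\Ch_e(\mu)=\Ch_e(\lambda)$ and
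\begin{equation} \label{eq:twin}
\Ch_{e+2}(\lambda)+\Ch_{e+2}(\mu)=e(e+2)(5e+12)\Ch_e(\lambda).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} answers the four questions on automorphisms completely. Theorem \ref{thm:census} falls short of Conjecture \ref{conj:census}: we know of no pair $\lambda,\mu$ as in the theorem, but we have not ruled one out. The analogous census conjecture for $SY$ in \cite[Problem 2]{Worley} also remains open. For shapes of a given size, both statements become true if one counts only the vertices with two children in the case of $Y$, and only those with one child in the case of $SY$ (Propositions \ref{prop:young} and \ref{prop:shifted}).
\end{remark}

\subsection{Relation to partition reconstruction and skew tableaux}
\label{sec:relation}

Pretzel and Siemons \cite{PS} and Monks \cite{Monks} study when a partition can be recovered from the set of partitions obtained by deleting a given number of cells. In that problem the neighboring shapes are known. Here no shape is known, and shapes must be recognized from the branching of the tree. We use rectangles and staircases as landmarks. The formula for the number of paths to a rectangle, Lemma \ref{lem:rectangle}, is equivalent to a hook length identity used by Stanley \cite{StanleyRect}.

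The census counts the standard tableaux that contain a given subtableau. These numbers were studied by McKay, Morse and Wilf \cite{MMW}. Stanley \cite{StanleySkew} expressed them through characters, using an identity from \cite{SaganStanley}, and Section \ref{sec:characters} is a version of his expression. To invert it we work in the algebra of polynomial functions on Young diagrams \cite{IK, IO}, and we rely on the degree bound for cumulants of characters from \cite{Sniady, DFS}.

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof-main}

Since $\omega$ is an automorphism of $P$, we have $T_x \cong T_{\omega x}$. We prove the converse for each lattice, and then deduce part (b).

\subsection{Rectangles} \label{sec:rectangles}

For a partition $\lambda$ of $n$, put $H(\lambda)=n!/f^\lambda$ and
\[
C_\lambda(z)=\prod_{(i,j) \in \lambda}(z+j-i).
\]
This monic polynomial records the length of every diagonal of $\lambda$, so it determines $\lambda$. Let $f^{\nu/\lambda}$ be the number of saturated chains from $\lambda$ to $\nu$.

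\begin{lemma} \label{lem:rectangle}
If $\lambda$ is a partition of $n$ contained in the rectangle $R=(b^a)$, then
\[
f^{R/\lambda}=f^R\,\frac{(ab-n)!}{(ab)!}\cdot\frac{C_\lambda(a)\,C_{\lambda'}(b)}{H(\lambda)}.
\]
\end{lemma}
\begin{proof}
Put $l_i=\lambda_i+a-i$ for $1 \leq i \leq a$, and $\Delta_\lambda=\prod_{i<j}(l_i-l_j)$. Frobenius' degree formula reads $1/H(\lambda)=\Delta_\lambda/\prod_i l_i!$. Rotating $R/\lambda$ by a half turn gives a partition for which the corresponding numbers are $a+b-1-l_i$. Hence
\[
f^{R/\lambda}=(ab-n)!\;\Delta_\lambda \Big/ \prod_i (b+i-1-\lambda_i)!.
\]
Divide this by the same formula for the empty partition, and use
\[
\frac{\Delta_\lambda}{\Delta_\emptyset}=\frac{1}{H(\lambda)}\prod_i\frac{l_i!}{(a-i)!}=\frac{C_\lambda(a)}{H(\lambda)},
\qquad
\prod_i\frac{(b+i-1)!}{(b+i-1-\lambda_i)!}=C_{\lambda'}(b). \qedhere
\]
\end{proof}

\begin{prop} \label{prop:young}
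Fix $n$, and let $\lambda$ be a partition of $n$.
\begin{itemize}
\item[(a)] For $P=Y$, the numbers of vertices of $T_\lambda$ at each depth with exactly two children determine $\{\lambda,\lambda'\}$.
\item[(b)] For $P=Y_k$ and $\lambda \in Y_k$, the numbers of vertices of $T_\lambda$ at each depth with exactly one child determine $\lambda$.
\end{itemize}
\end{prop}
\begin{proof}
(a) A partition has exactly two upper covers if and only if it is a nonempty rectangle. So for each $N>n+1$ we know $\sum_R f^{R/\lambda}$, summed over the rectangles of size $N$. The contribution of $(N)$ and $(1^N)$ does not depend on $N$, and it is the whole sum when $N$ is prime. We may therefore subtract it.

Now take $N=ab$ for distinct primes $a,b>n$. The remaining rectangles are $(b^a)$ and $(a^b)$, which have the same value of $f^R$. By Lemma \ref{lem:rectangle} we know the value at $(a,b)$ of the polynomial
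\[
F(z,w)=\frac{C_\lambda(z)C_{\lambda'}(w)+C_{\lambda'}(z)C_\lambda(w)}{H(\lambda)}.
\]
These values determine $F$. The coefficient of $z^nw^n$ gives $H(\lambda)$. The coefficient of $w^n$ then gives $C_\lambda+C_{\lambda'}$, and $F(z,z)$ gives $C_\lambda C_{\lambda'}$. Since $\Q[z]$ is a domain, the sum and the product determine the unordered pair $\{C_\lambda,C_{\lambda'}\}$.

(b) The elements of $Y_k$ with one upper cover are the rectangles $(b^k)$. As $\lambda$ has at most $k$ rows, $C_\lambda(k) \neq 0$. Lemma \ref{lem:rectangle}, for all large $b$, therefore determines a nonzero multiple of the monic polynomial $C_{\lambda'}$.
\end{proof}

\subsection{Staircases} \label{sec:staircases}

We identify an element of $SY$ with its set of parts. An upward step either adjoins the part $1$ or replaces a part $s$ by $s+1$, provided that the new part is not already present. So the elements with one upper cover are the staircases $[m]=\{1,\ldots,m\}$, for $m \geq 0$.

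\begin{prop} \label{prop:shifted}
Fix $n$, and let $\lambda \in SY$ have size $n$. The numbers of vertices of $T_\lambda$ at each depth with exactly one child determine $\lambda$.
\end{prop}
\begin{proof}
By the formula of Schur and Thrall \cite{Thrall}, the number of saturated chains from $\emptyset$ to $\nu \in SY$ is $|\nu|!\,w(\nu)$, where $|\nu|$ is the sum of the parts and
\[
w(\nu)=\prod_{s \in \nu}\frac{1}{s!}\prod_{\substack{s,t \in \nu \\ s>t}}\frac{s-t}{s+t}.
\]
Let $m \geq n$. Complementation in $[m]$ reverses covers, so the chains from $\lambda$ to $[m]$ correspond to the chains from $\emptyset$ to $[m] \setminus \lambda$. Thus we know $w([m] \setminus \lambda)$. For $s \in [m]$ we have
\[
\prod_{t \in [m],\ t \neq s}\frac{|s-t|}{s+t}=2\,(s!)^2\,\frac{(m-s)!}{(m+s)!}.
\]
The remaining factors of $w([m] \setminus \lambda)/w([m])$ involve only parts of $\lambda$. Hence
\[
\frac{w([m] \setminus \lambda)}{w([m])}=\kappa\prod_{s \in \lambda}(m+s)(m+s-1)\cdots(m-s+1)
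\]
for some $\kappa>0$ independent of $m$. The right side is a known polynomial in $m$. Its order of vanishing at an integer $i \geq 0$ is the number of parts of $\lambda$ greater than $i$.
\end{proof}

\subsection{Young--Fibonacci words} \label{sec:fibonacci}

\begin{prop} \label{prop:fibonacci}
If $x,y \in Z$ have the same rank and $T_x \cong T_y$, then $y \in \{x,\omega x\}$.
\end{prop}
\begin{proof}
The upper covers of a word $x$ are $1x$ and the words $2u$ with $u \lessdot x$. In particular:
\begin{itemize}
\item[(i)] the upper covers of $1v$ are $11v$ and $2v$;
\item[(ii)] the upper covers of $2v$ are $12v$ and the words $2u$ with $v \lessdot u$.
\end{itemize}
So $1v$ has two upper covers, while $2v$ has at least three if $v$ is nonempty.

Let $v$ be nonempty. By (ii), deleting from $T_{2v}$ every vertex with exactly two children, together with its descendants, leaves a copy of $T_v$. By (i), the root of $T_{1v}$ has exactly one child with at least three children, and the subtree rooted there is $T_{2v}$. Consequently, if $x$ has rank at least $3$ and $x=av$ with $a \in \{1,2\}$, then $T_x$ determines both $a$ and $T_v$.

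We now use induction on the rank. The claim is clear in ranks $0$, $1$ and $2$. In higher ranks we get $x=av$ and $y=av'$ with $T_v \cong T_{v'}$. Then $v' \in \{v,\omega v\}$, and $\omega x=a\,\omega(v)$.
\end{proof}

This completes the proof of part (a).

\subsection{Automorphisms} \label{sec:automorphisms}

Let $G_n$ be the group of automorphisms of $T(P)$ fixing every vertex of depth at most $n$, so that $G_0=\Aut T(P)$. Flips at depth $n$ lie in $G_n$. Hence every product $g_0g_1\cdots$ as in the theorem stabilizes at each depth and defines an automorphism.

Let $g \in G_n$, and let $S$ be a vertex of depth $n$ and shape $x$. Suppose that $g$ moves the child $(S,y)$ to a different child $(S,y')$. Then $T_y \cong T_{y'}$, so $y'=\omega y$ by part (a). As $x$ is the meet of $y$ and $\omega y$, it is fixed by $\omega$. Thus $(S,\{y,\omega y\})$ is a fork, and $g$ exchanges its two children.

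It follows that there is exactly one set of flips at depth $n$ whose product $g_n$ satisfies $g_n^{-1}g \in G_{n+1}$. Applying this for $n=0,1,2,\ldots$ in turn gives the existence and uniqueness of the factorization. For $Y_k$ and $SY$ there are no forks, and Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:census}} \label{sec:proof-census}

We convert the census into a sequence of polynomial equations for the numbers $\Ch_k(\lambda)$. We then show that, apart from one quadratic equation and the sign changed by conjugation, the system is triangular and linear in each new unknown.

\subsection{From the census to characters} \label{sec:characters}

Let $U$ and $D$ be the linear operators on $\Q Y$ which send a partition to the sum of its upper covers and the sum of its lower covers, respectively. Let $\sigma$ be the linear functional equal to $1$ on every partition. Then $DU-UD=I$ and $\sigma U=\sigma(D+I)$; see \cite{Stanley1988}. We have $u_m(\lambda)=\sigma U^m\lambda$, and we put $d_m(\lambda)=\sigma D^m\lambda$.

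Since $e^{tD}U=(U+t)e^{tD}$, the series $E(t)=e^{t+t^2/2}\sigma e^{tD}$ satisfies $E'=EU$ and $E(0)=\sigma$. Therefore
\[
\sum_m u_m(\lambda)\frac{t^m}{m!}=e^{t+t^2/2}\sum_m d_m(\lambda)\frac{t^m}{m!}.
\]
So the census is equivalent to the sequence $(d_m(\lambda))$. The last nonzero term of this sequence is $d_n(\lambda)=f^\lambda$, where $n=|\lambda|$.

By the branching rule, $d_{n-j}(\lambda)$ is the inner product of the restriction of $\chi^\lambda$ to $S_j$ with the sum of all irreducible characters of $S_j$. By the Frobenius--Schur theorem, the value of that sum on a permutation of cycle type $\rho$ is the number $s(\rho)$ of its square roots. Write $z_\rho$ for the order of its centralizer. Then the census determines the values at $\lambda$ of all the functions
\begin{equation} \label{eq:Phi}
\Phi_j=\sum_{\rho \vdash j}\frac{s(\rho)}{z_\rho}\Ch_\rho .
\end{equation}
Indeed, $\Phi_j(\lambda)=n!\,d_{n-j}(\lambda)/((n-j)!\,f^\lambda)$ for $j \leq n$, and $\Phi_j(\lambda)=0$ for $j>n$. The census therefore also determines the values of the functions $L_j$ defined by
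\[
\sum_{j \geq 1}L_jt^j=\log\sum_{j \geq 0}\Phi_jt^j.
\]

\subsection{Facts about normalized characters} \label{sec:facts}

Put $x_k=\Ch_k$. The \textit{cumulants} $K_\rho$ are defined recursively by
\begin{equation} \label{eq:cumulants}
\Ch_{k_1,\ldots,k_r}=\sum_{\pi}\prod_{B \in \pi}K_{(k_b)_{b \in B}},
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\ldots,r\}$. For example, $K_k=x_k$ and $K_{a,b}=\Ch_{a,b}-x_ax_b$. Write $\ell(\rho)$ for the number of parts of $\rho$. We use the following known results.

\begin{theorem} \label{thm:known} \text{}
\begin{itemize}
\item[(a)] \textup{(\cite{IK, IO})} The functions $x_1,x_2,\ldots$ on $Y$ are algebraically independent, and every $\Ch_\rho$ is a polynomial in them.
\item[(b)] \textup{(\cite{IK, IO})} Let $\alpha,\beta$ be permutations of disjoint sets $A,B$, with cycle types $\rho,\tau$. Then
\[
\Ch_\rho\Ch_\tau=\sum_M\Ch_{\nu(M)},
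\]
where $M$ runs over the partial matchings between $A$ and $B$. Here $\nu(M)$ is the cycle type, including fixed points, of $\alpha\beta$ on the set obtained from $A \cup B$ by identifying matched points.
\item[(c)] \textup{(\cite{Sniady, DFS})} Give $x_k$ degree $k+1$. Then $\deg K_\rho \leq |\rho|+2-\ell(\rho)$.
\end{itemize}
\end{theorem}

Part (c) is often stated for the free cumulants $R_k$, with $\deg R_k=k$. They define the same filtration, because $x_k=R_{k+1}+(\text{lower terms})$.

From now on, degree refers to this grading. For nonempty $\rho$, the polynomials $\Ch_\rho$ and $K_\rho$ have no constant term, since they vanish at the empty partition. By \eqref{eq:cumulants} and (c), the part of top degree in $\Ch_\rho$ is $\prod_i x_{\rho_i}$. Also by \eqref{eq:cumulants}, $\Ch_\rho$ and $K_\rho$ have the same linear part, and it involves only variables $x_m$ with $m \leq |\rho|+1-\ell(\rho)$.

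We write $[X]F$ for the coefficient of a monomial $X$ in $F$.

\begin{lemma} \label{lem:coefficients}
For positive integers $a,b,c$:
\begin{itemize}
\item[(a)] $[x_{a+b-1}]K_{a,b}=-ab$;
\item[(b)] $[x_ex_i]K_{a,b}=-ab\min(e,a-1,b-1)$ if $e<i$ and $e+i=a+b-2$;
\item[(c)] $[x_{a+b+c-2}]K_{a,b,c}=abc(a+b+c-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:known}(b), $K_{a,b}=-\sum_{M \neq \emptyset}\Ch_{\nu(M)}$. If $M$ has $r \geq 1$ pairs, then $|\nu(M)|=a+b-r$. Every cycle of $\alpha\beta$ contains an identified point, so $\ell(\nu(M)) \leq r$. Thus the terms of degree $a+b$ come from the matchings with $\ell(\nu(M))=r$, and such a matching gives a monomial with $r$ factors.

For $r=1$ there are $ab$ matchings, each giving a single cycle. This proves (a).

For $r=2$, order the two identified points. There are $ab$ choices for the first. The second is specified by an arc of $\alpha$ ending at the first point, of length $p \in [1,a-1]$, and an arc of $\beta$ starting there, of length $q \in [1,b-1]$. Then $\alpha\beta$ has two cycles, and the one through the first point has length $p+q-1$. Each of the equations $p+q-1=e$ and $p+q-1=i$ has $\min(e,a-1,b-1)$ solutions. Every matching has been counted twice, and (b) follows.

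For (c), expand $\Ch_{a,b}\Ch_c$ and take the coefficient of $x_{a+b+c-2}$. This coefficient is zero, because the product has no linear part. By the restriction on linear parts noted above, the only terms that can contribute are
\[
\Ch_{a,b,c}+ac\Ch_{a+c-1,b}+bc\Ch_{a,b+c-1}+abc(c-1)\Ch_{a+b+c-2}.
\]
The last term comes from matching one point of the $a$-cycle and one point of the $b$-cycle. By (a), the required coefficient is
\[
abc\big((a+c-1)+(b+c-1)-(c-1)\big)=abc(a+b+c-1). \qedhere
\]
\end{proof}

\subsection{Expanding the logarithm} \label{sec:logarithm}

A \textit{diagram} is a finite set of half-edges, labeled by positive integers and partitioned into nonempty vertices, together with a partial matching of the half-edges. The matched pairs are the \textit{edges}, and loops are allowed. The unmatched half-edges are the \textit{legs}. The two halves of an edge must have the same label, and legs must have odd labels.

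The \textit{size} of a diagram $\Gamma$ is the sum of the labels of its half-edges. If $\rho(v)$ lists the labels at the vertex $v$, then the \textit{contribution} of $\Gamma$ is
\[
\frac{1}{|\Aut\Gamma|}\prod_{v}K_{\rho(v)}\prod_{\text{edges and legs}}\frac{1}{\text{label}},
\]
where automorphisms are permutations of the half-edges preserving all the structure.

\begin{lemma} \label{lem:diagrams}
$L_j$ is the sum of the contributions of the connected diagrams of size $j$, taken up to isomorphism.
\end{lemma}
\begin{proof}
A square root of a permutation is obtained by pairing off some cycles of equal length. A pair of $k$-cycles can be interleaved in $k$ ways. Each unpaired cycle must have odd length, and then has one square root. Moreover, a sum over partitions with weights $1/z_\rho$ equals a sum over sequences $(k_1,\ldots,k_r)$ with weights $1/(r!\,k_1\cdots k_r)$.

Substituting these facts and \eqref{eq:cumulants} into \eqref{eq:Phi} shows that $\Phi_j$ is the sum of the contributions of all diagrams of size $j$. The exponential formula gives the lemma.
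\end{proof}

Suppose that a connected diagram of size $j$ has $V$ vertices, $E$ edges and $l$ legs. Its \textit{defect} is $\delta=2(E-V+1)+l$. This is nonnegative and has the same parity as $j$.

\begin{lemma} \label{lem:diagram-facts}
The contribution of a connected diagram of size $j$ and defect $\delta$ has the following properties.
\begin{itemize}
\item[(a)] Its degree is at most $j+2-\delta$.
\item[(b)] Each of its monomials has at least $V$ factors, and an even number of factors of even index.
\item[(c)] If $\delta=0$, then it involves only variables $x_k$ with $k<j/2$, unless the diagram is a single edge. In that case it equals $x_{j/2}^2/j$.
\end{itemize}
\end{lemma}
\begin{proof}
Summing Theorem \ref{thm:known}(c) over the vertices gives the bound $j+2V-2E-l$, which is (a).

The first claim in (b) holds because no cumulant has a constant term. Conjugation of partitions multiplies $x_k$ by $(-1)^{k-1}$, and it multiplies $K_\rho$ by $-1$ once for each even part of $\rho$. Even labels occur in pairs, so the contribution is invariant. This gives the second claim.

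If $\delta=0$, then the diagram is a tree without legs, so $|\rho(v)| \leq j/2$ at each vertex. A variable in $K_{\rho(v)}$ has index at most $|\rho(v)|+1-\ell(\rho(v))$. This equals $j/2$ only if $\rho(v)=(j/2)$, which proves (c).
\end{proof}

Let $\mathcal{A}(p,q)$ be the algebra generated by the $x_k$ with $k \leq p$ odd and the $x_k$ with $k \leq q$ even.

\begin{prop} \label{prop:triangular}
Fix an even $e \geq 2$, and set $x_k=0$ for all even $k<e$. Then the following hold.
\begin{itemize}
\item[(a)] For odd $j$, we have $L_j \in x_j/j+\mathcal{A}(j-2,\,j-e-1)$.
\item[(b)] $L_{2e} \in x_e^2/(2e)+\mathcal{A}(2e-1,\,0)$.
\item[(c)] Let $i \geq e+2$ be even and let $j=e+i+2$. Put $\epsilon=1$ if $i=e+2$, and $\epsilon=0$ otherwise. Then
\[
L_j+\binom{j}{2}L_{j-1} \in \epsilon\,\frac{x_i^2}{2i}-\frac{e(4i+e+4)}{2}\,x_ex_i+\mathcal{A}(j-3,\,i-2).
\]
\end{itemize}
\end{prop}
\begin{proof}
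By Lemma \ref{lem:diagram-facts}(b), a surviving monomial that contains $x_k$ with $k$ even has a second factor of even index. That index is at least $e$, so
\begin{equation} \label{eq:even}
\text{the monomial has degree at least } k+e+2.
\end{equation}

For odd $j$ we have $\deg L_j \leq j+1$. The monomial $x_j$ can arise only from a diagram with one vertex and defect one, that is, from a single leg. With \eqref{eq:even}, this gives (a).

In $L_{2e}$, the diagrams of positive defect have degree at most $2e$. By \eqref{eq:even} they involve no variable of even index. So (b) follows from Lemma \ref{lem:diagram-facts}(c).

For (c), note that $j/2 \leq i$, with equality only when $i=e+2$. So the diagrams of defect zero contribute $\epsilon x_i^2/(2i)$ to $L_j$, modulo $\mathcal{A}(j-3,i-2)$. All other diagrams in $L_j$ and $L_{j-1}$ have degree at most $j$. By \eqref{eq:even}, their only monomials outside $\mathcal{A}(j-3,i-2)$ are $x_{j-1}$ and $x_ex_i$. Both have degree exactly $j$. Hence only diagrams with at most two vertices matter, of defect one in $L_{j-1}$ and of defect two in $L_j$. For a diagram with two vertices, we need only the linear term of top degree at each vertex.

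Below, $a$ and $a'$ denote odd labels of legs, and $b$ and $k$ denote labels of edges. In $L_{j-1}$ the relevant terms are
\[
\frac{x_{j-1}}{j-1}+\sum_{a+2b=j-1}\frac{K_bK_{b,a}}{ab}.
\]
By Lemma \ref{lem:coefficients}(a), a summand gives $-x_bx_{a+b-1}$. This is $-x_ex_i$ exactly when $b=e$. So
\begin{equation} \label{eq:odd}
[x_{j-1}]L_{j-1}=\frac{1}{j-1}, \qquad [x_ex_i]L_{j-1}=-1.
\end{equation}

In $L_j$ there are six kinds of diagram. In the table, each term is summed over all ordered choices of labels giving size $j$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l|c|c}
 & \text{diagram} & \text{term} & \text{coefficient of } x_ex_i \\ \hline
1 & \text{two legs} & K_{a,a'}/(2aa') & -ei/4 \\
2 & \text{a loop} & K_{k,k}/(2k) & -ej/4 \\
3 & \text{edge, two legs at one end} & K_bK_{b,a,a'}/(2baa') & (i+1)(i-e+2)/4 \\
4 & \text{edge, loop at one end} & K_bK_{b,k,k}/(2bk) & (i+1)(i-e+2)/4 \\
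5 & \text{edge, a leg at each end} & K_{b,a}K_{b,a'}/(2baa') & e(e+2)/4 \\
6 & \text{double edge} & K_{b,k}^2/(4bk) & 0
\end{array}
\]
We check the last column with Lemma \ref{lem:coefficients}.

In row 1 the coefficient is $-\frac12\sum_u\min(e,u,e+i-u)$, where $u=a-1$ runs over $0,2,\ldots,e+i$. The sum equals $e(e-2)/2+e(i-e+2)/2=ei/2$. In row 2 we have $k=j/2>e$, and the coefficient is $-ke/2$.

In rows 3 and 4, the variable from the second factor has index at least $b$. This forces $b=e$, and $a+a'=i-e+2$ or $2k=i-e+2$ respectively. In row 3 there are $(i-e+2)/2$ pairs $(a,a')$, each giving $(i+1)/2$. Row 4 gives $k(i+1)/2$.

In row 5 we need $\{a+b-1,\,a'+b-1\}=\{e,i\}$. So $b$ is even and at most $e$, and the two orderings together give $b$. The total is $2+4+\cdots+e$. In row 6 the two variables are equal, whereas $e \neq i$.

The last column adds up to $\frac12\big((i+1)(i-e+2)-ei\big)$. The monomial $x_{j-1}$ occurs only in rows 1 and 2, with coefficient $-j/4$ in each. By \eqref{eq:odd}, it cancels in $L_j+\binom{j}{2}L_{j-1}$. The coefficient of $x_ex_i$ in this combination is
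\[
\frac{(i+1)(i-e+2)-ei-(e+i+2)(e+i+1)}{2}=-\frac{e(4i+e+4)}{2}. \qedhere
\]
\end{proof}

\subsection{Solving the system} \label{sec:solving}

Let $\lambda$ and $\mu$ have the same census, so that $L_j(\lambda)=L_j(\mu)$ for all $j$. Put $\xi_k=\Ch_k(\lambda)$ and $\eta_k=\Ch_k(\mu)$. If $\xi_k=\eta_k$ for all $k$, then all normalized characters of $\lambda$ and $\mu$ agree by Theorem \ref{thm:known}(a), and so $\lambda=\mu$.

Suppose first that $\xi_k=\eta_k=0$ for all even $k$. Proposition \ref{prop:triangular}(a) and induction give $\xi_k=\eta_k$ for all odd $k$. Hence $\lambda=\mu$.

Otherwise, let $e$ be the least even index with $(\xi_e,\eta_e) \neq (0,0)$. Proposition \ref{prop:triangular} applies to both partitions with this value of $e$. Part (a) gives $\xi_k=\eta_k$ for odd $k \leq 2e-1$, and part (b) then gives $\xi_e^2=\eta_e^2$. In particular $\xi_e \neq 0$. So $e$ is the integer named in the theorem, and $\lambda \neq \lambda'$ because $\Ch_e$ changes sign under conjugation. Conjugating $\mu$ if necessary, we may assume that $\xi_e=\eta_e$. Part (a) now also gives $\xi_{2e+1}=\eta_{2e+1}$.

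For even $i \geq e+2$, let $(*_i)$ be the statement that $\lambda$ and $\mu$ give the same value to every element of $\mathcal{A}(e+i-1,\,i-2)$. We have just proved $(*_{e+2})$. Part (c) with $i=e+2$ therefore yields
\begin{equation} \label{eq:quadratic}
(\xi_{e+2}-\eta_{e+2})\big(\xi_{e+2}+\eta_{e+2}-e(e+2)(5e+12)\,\xi_e\big)=0.
\end{equation}

\begin{lemma} \label{lem:unique}
If $\xi_{e+2}=\eta_{e+2}$, then $\lambda=\mu$.
\end{lemma}
\begin{proof}
If $(*_i)$ holds and $\xi_i=\eta_i$, then Proposition \ref{prop:triangular}(a) gives $\xi_{e+i+1}=\eta_{e+i+1}$, so $(*_{i+2})$ holds. If $(*_i)$ holds and $i>e+2$, then part (c) gives $\xi_e\xi_i=\eta_e\eta_i$, so $\xi_i=\eta_i$. By induction $(*_i)$ holds for all even $i \geq e+2$. Thus $\xi_k=\eta_k$ for all $k$.
\end{proof}

Now suppose that $\mu \notin \{\lambda,\lambda'\}$. By Lemma \ref{lem:unique}, the first factor in \eqref{eq:quadratic} is nonzero, which proves \eqref{eq:twin}. Finally, let $\nu \notin \{\lambda,\lambda'\}$ be any partition with the same census, conjugated so that $\Ch_e(\nu)=\xi_e$. Equation \eqref{eq:twin} gives $\Ch_{e+2}(\nu)=\Ch_{e+2}(\mu)$. Lemma \ref{lem:unique}, applied to $\mu$ and $\nu$, shows that $\nu=\mu$. This completes the proof of Theorem \ref{thm:census}. \qed

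\end{document}
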